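\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\lo}{^\circ}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
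\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\sfY}{\mathsf{Y}}
\newcommand{\wt}{\widetilde}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Complete intersections in a single dimension]
{Representation complete intersections\\ in a single dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Etingof and Ginzburg proved that a graded algebra $A$ whose representation schemes $\Rep_dA$ have the expected dimension for arbitrarily large $d$ is a noncommutative complete intersection (NCCI), and they computed its Hochschild homology. We show that a connected graded algebra is NCCI as soon as $\Rep_dA$ has the expected dimension for \emph{one} $d\ge2$. It also suffices that, for one $d$, the dimension exceed the number of variables minus the number of equations by less than $\lfloor d^2/4\rfloor$. In both cases $A$ is a domain, and for this conclusion the bound is optimal.

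The formulas for Hochschild homology follow from a single \emph{normal} complete intersection $\Rep_dA$, where $d=1$ is allowed, provided no relation is a sum of commutators. We give versions of these results for quivers and for commutator relations. The main tool is a structure theorem: if $A$ is not NCCI, then its relations include the entries of a matrix product that violates Sylvester's law of nullity.
\end{abstract}

\centerline{\sf Table of Contents}
\smallskip
\begin{center}\footnotesize
\begin{tabular}{rl}
1.&Introduction\\
2.&Marked modules and blocks of relations\\
3.&Dimension of representation schemes\\
4.&Hochschild homology\\
5.&Examples and counterexamples
\end{tabular}
\end{center}

\section{Introduction}

\subsection{}\label{setup}
The ground field is $\C$. Let $I$ be a finite set, and let $R=\C^I$, with primitive idempotents $e_i$. As in \cite{EG}, a \emph{$(V,L)$-datum} consists of a finite dimensional positively graded $R$-bimodule $V$ and a finite dimensional graded sub-bimodule $L$ of the augmentation ideal $F_+$ of $F=T_RV$. We put $J=(L)$ and $A=F/J$. Connected graded algebras correspond to $|I|=1$.

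The Hilbert series $h(M)$ of a graded $R$-bimodule is the matrix with entries $\sum_r\dim(e_iM[r]e_j)\,t^r$. We call the datum a \emph{noncommutative complete intersection} (NCCI) if $L$ is a minimal space of relations and $A$ has global dimension at most $2$. By \cite{An} and \cite[Theorem 3.2.4]{EG}, this is equivalent to
\begin{equation}\label{hA}
h(A)=\bp(t)^{-1},\qquad\text{where}\quad \bp(t):=\bone-h(V)+h(L).
\end{equation}

All dimension vectors $\dd=(d_i)_{i\in I}$ will have strictly positive entries. The scheme $\Rep_\dd A$ is the zero fiber of a polynomial map $\VV_\dd\to\LL_\dd$ between vector spaces of dimensions $\sum d_id_j\dim e_iVe_j$ and $\sum d_id_j\dim e_iLe_j$. We define the \emph{excess}
\[
\eps(\dd):=\dim\Rep_\dd A-\dim\VV_\dd+\dim\LL_\dd .
\]
Let $L\lo:=[F,F]\cap\bigoplus_ie_iLe_i$.\footnote{In \cite{EG} this space is written as $L\cap[F,F]$. A relation in $e_iLe_j$ with $i\ne j$ is a commutator with $e_i$, but it gives no trace identity and must be left out.} Commutators have zero trace, so $\eps(\dd)\ge\dim L\lo$. The scheme $\Rep_\dd A$ has the \emph{expected dimension} if
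\begin{equation}\label{dim}
\eps(\dd)=\dim L\lo .
\end{equation}

The datum is a \emph{representation complete intersection} (RCI) if \eqref{dim} holds for vectors $\dd$ with $\min\dd$ arbitrarily large. The theorem of Etingof and Ginzburg \cite[Theorem 2.2.7]{EG} says that an RCI datum is NCCI and satisfies
\begin{equation}\label{HH}
HH_2(A)\cong L\lo,\qquad
h\big(\Sym(A_+/[A,A])\big)=\prod_{r\ge1}\frac{1}{(1-t^r)^{\dim L\lo[r]}\,\det\bp(t^r)} .
\end{equation}
Their proof passes to the limit $\dd\to\infty$, and each $\dd$ controls only finitely many weights.

\subsection{}
We show that one dimension vector can control all weights at once. Where $L\lo$ interferes, we use the mild condition
\begin{equation}\label{mild}
L\lo=0\quad\text{or}\quad\min\dd\ge2 .
\end{equation}

\begin{theorem}\label{main}
A $(V,L)$-datum is NCCI in each of the following cases.
\begin{enumerate}
\item[(i)] Equality \eqref{dim} holds for some $\dd$ with $\gcd\dd\ge2$.
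\item[(ii)] One has $\eps(\dd)<\lfloor(\gcd\dd)^2/4\rfloor$ for some $\dd$.
\item[(iii)] For some $\dd$, both \eqref{dim} and \eqref{mild} hold and $\Rep_\dd A$ is reduced.
\item[(iv)] One has $\eps(\dd)/(\min\dd)^2\to0$ along a sequence with $\min\dd\to\infty$.
\end{enumerate}
If $|I|=1$, then each of {\rm(i)} and {\rm(ii)} also implies that $A$ is a domain.
\end{theorem}

Part (iv) contains the implication RCI $\Rightarrow$ NCCI for all quivers. For connected algebras, part (i) replaces ``arbitrarily large $d$'' by ``any one $d\ge2$'', and this range of $d$ is the largest possible. Part (ii) says that an algebra with $n$ generators and $r$ relations which fails to be an NCCI domain has
\[
\dim\Rep_dA\ge(n-r)d^2+\lfloor d^2/4\rfloor\qquad\text{for every }d .
\]
Equality holds for every $d$ when $A=\C\langle x,y\rangle/(xy)$.

Equality \eqref{dim} in finitely many dimensions cannot imply \eqref{HH}, as one sees from quantum planes at roots of unity (\S\ref{counter}). An assumption on singularities removes this obstacle.

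\begin{theorem}\label{hoch}
Assume that \eqref{dim} holds for $\dd$, and that one of the following conditions is satisfied.
\begin{enumerate}
\item[(i)] $L\lo=0$ and $\Rep_\dd A$ is normal.
\item[(ii)] $\min\dd\ge2$, the ring $\C[\Rep_\dd A]$ is factorial, and \eqref{dim} also holds for one vector $\dd'$ with $d_i'>d_i$ for all $i$.
\end{enumerate}
Then the datum is NCCI and \eqref{HH} holds. Moreover, $A$ is an asymptotic RCI in the sense of \cite[\S2.4]{EG}.
\end{theorem}

In (ii), factoriality is automatic if the singular locus has codimension at least $4$, by \cite[Exp.~XI, 3.14]{Gr}. In (i) one may take $d=1$. Thus \eqref{hA} and \eqref{HH} hold for any $r$ homogeneous noncommutative polynomials whose commutative images define a normal scheme of codimension $r$. Such an algebra need not be RCI, see \S\ref{quadrics}.

\subsection{Blocks of relations}
Sylvester's law of nullity says that if a $p\times s$ matrix and an $s\times q$ matrix have full ranks $p$ and $q$ and product zero, then $p+q\le s$. We trace any failure of the NCCI property to a violation of this inequality by the relations themselves.

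\begin{definition}
A \emph{block} is a pair of matrices $X=(x_{ac})$ and $Y=(y_{cb})$, of sizes $p\times s$ and $s\times q$ with $p,q\ge1$ and $s\ge0$, with the following properties. The entries $x_{ac}\in e_{i(a)}F_+e_{k(c)}$ and $y_{cb}\in e_{k(c)}F_+e_{j(b)}$ are homogeneous, so are the entries of $XY$, and
\[
(XY)_{ab}\equiv\ell_{ab}\pmod{F_+LF+FLF_+}
\]
for $pq$ \emph{linearly independent} homogeneous elements $\ell_{ab}\in e_{i(a)}Le_{j(b)}$.

Given $\dd$, put $\sfp=\sum_ad_{i(a)}$, $\sfs=\sum_cd_{k(c)}$ and $\sfq=\sum_bd_{j(b)}$. The \emph{index} of the block is $\sfp+\sfq-\sfs$.
\end{definition}

The index is divisible by $\gcd\dd$. For $|I|=1$ it equals $(p+q-s)d$.

\begin{theorem}\label{blocks}
{\rm(i)} If the datum is not NCCI, there is an integer $\tau\ge1$ such that, for every $\dd$, some block has index at least $(\min\dd)/\tau$.

{\rm(ii)} If $|I|=1$ and $A$ is not a domain, there is a block with $s<p+q$.
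\end{theorem}

A syzygy among the relations may first appear in a very high weight, and its coefficients may vanish in all $\dd$-dimensional representations. A block, in contrast, can be detected in every dimension. This is what makes a single $\dd$ sufficient.

\subsection{Earlier work}
The NCCI property goes back to Golod and Shafarevich \cite{GS} and Anick \cite{An}. The closest result to ours is the theorem of \cite{EG} recalled above. Berest, Felder and Ramadoss \cite{BFR} study representation homology in a fixed dimension in which \eqref{dim} holds, with the NCCI property as an assumption. Iyudu \cite{Iy} showed that the Jordan plane is RCI. Vanishing of $HH_2$ for strongly free monomial relations, and for suitable generic relations, is proved in \cite[\S5.4]{EG}; see also L\"ofwall \cite{Lo}. For a single relation, a block of positive index is just a factorization of that relation, and Theorem~\ref{blocks} belongs to the theory of one-relator algebras, cf.\ \cite{Di}.

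Several ideas are borrowed. The role of the law of nullity in ring theory is due to Dicks and Sontag \cite{DS}, and the Euler characteristic of modules over free algebras to Cohn \cite{Co}. The counting in \S\ref{secblocks} is a linear analogue of Wise's nonpositive immersions \cite{Wi}. It is combined with Schur's lemma for objects of extremal slope, as in \cite{Ki}. We also use varieties of complexes \cite{DCS}, Tate's description of Koszul homology \cite{Ta}, Bergman's matrix reduction \cite{Be}, and a commutator filtration in the spirit of \cite{Ka}.

\subsection{Layout of the paper}
Theorem~\ref{blocks} is proved in \S\ref{secblocks}, by an argument that uses no geometry. In \S\ref{secdim} we estimate the effect of a block on $\Rep_\dd A$ and deduce Theorem~\ref{main}. Theorem~\ref{hoch} is proved in \S\ref{sechoch}. Section~\ref{secex} contains examples, most of which test the sharpness of the hypotheses.

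\begin{remark}
Three points are not settled here. For $|I|>1$, we do not know whether $\gcd\dd\ge2$ can be replaced by $\min\dd\ge2$ in Theorem~\ref{main}(i); the open case is that of coprime $d_i$ and a nonreduced scheme. For the NCCI conclusion alone, we know only that the best constant in Theorem~\ref{main}(ii) lies between $1/4$ and $1/2$. Finally, we do not know whether normality for a single $\dd$ with $\min\dd\ge2$ suffices in Theorem~\ref{hoch} when $L\lo\ne0$.
\end{remark}

\section{Marked modules and blocks of relations}\label{secblocks}

\subsection{Basic definitions}\label{basic}
Modules are graded right modules unless we say otherwise. An element $m$ is \emph{homogeneous} if it has pure weight and $m=me_j$ for some $j$; in a bimodule we also require $m=e_im$ for some $i$. Fix homogeneous bases of $V$ and $L$.

Each $\ell\in L$ has a unique expression $\ell=\sum_v\ell_vv$, where $v$ runs over the basis of $V$. For an $F$-module $P$ we get maps
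\begin{equation}\label{cx}
P\ot_RL\stackrel{\pa}\too P\ot_RV\stackrel{\mu}\too P,\qquad
\pa(m\ot\ell)=\sum\nolimits_vm\ell_v\ot v,\quad\mu(m\ot v)=mv .
\end{equation}
Recall also Anick's complex
\begin{equation}\label{anick}
A\ot_RL\ot_RA\stackrel{\Theta}\too A\ot_RV\ot_RA\too A\ot_RA\too A\too0 .
\end{equation}
Here $\Theta(1\ot\ell\ot1)=\sum\ell'\ot v\ot\ell''$, the sum being over all ways to single out one letter $v$ in a monomial of $\ell$. This sequence is exact, and $\Theta$ is injective if and only if the datum is NCCI \cite[Theorem 3.2.4]{EG}. In particular, $\Coker\Theta$ is the bimodule $\Omega^1A=\Ker(A\ot_RA\to A)$.

The multiplication $A\ot_RA\to A$ splits on either side. Hence \eqref{anick} remains exact after tensoring over $A$ with a module on either side. Tensoring with $R$, we find
\[
h(A)\,\bp=\bone+h\big(\Ker\pa|_{A\ot_RL}\big),\qquad \bp\,h(A)=\bone+h(U),
\]
where $U$ is the kernel of the analogous map $L\ot_RA\to V\ot_RA$. So the datum is NCCI if and only if $\pa$ is injective on $A\ot_RL$, and also if and only if $U=0$.

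\begin{lemma}\label{onemod}
Let $M$ be a nonnegatively graded $A$-module with finite dimensional components, such that $Me_i\ne0$ for all $i$. If $\pa$ is injective on $M\ot_RL$, then the datum is NCCI and $M$ has projective dimension at most $1$.
\end{lemma}

\begin{proof}
Apply $M\ot_A-$ to \eqref{anick}. Filter the first map by the weight of the rightmost factor $A$. The associated graded map is $\pa\ot\mathrm{id}$, so the first map is injective. We obtain a projective resolution of $M$, whence $h(M)\,\bp\,h(A)=h(M)$ for the row vector $h(M)$. Thus $h(M)h(U)=0$. All coefficients are nonnegative and no entry of $h(M)$ vanishes, so $U=0$. The same resolution gives $\Tor_2^A(M,R)=\Ker\pa=0$, which proves the last claim.
\end{proof}

\subsection{Marked modules}
Fix $\dd$. For a finite dimensional $R$-module $E$, put $|E|=\sum d_i\dim Ee_i$.

Let $P$ be a finitely presented $F$-module. The spaces
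\[
H_0(P):=\Coker\mu=\Tor^F_0(P,R),\qquad H_1(P):=\Ker\mu=\Tor^F_1(P,R)
\]
are finite dimensional. Since $F$ is hereditary, finitely generated submodules of $P$ are finitely presented, and $|H_0|-|H_1|$ is additive in short exact sequences.

\begin{definition}
A \emph{marked module} is a finitely presented $F$-module $P$ with a finite dimensional graded $R$-submodule $T=T(P)\subset P\ot_RL$ such that $\mu\pa(T)=0$. We put $H_2(P):=T\cap\Ker\pa$ and
\begin{equation}\label{chi}
\chi(P):=|H_0(P)|-|H_1(P)|+|T|=|H_0(P)|-|H_1(P)/\pa T|+|H_2(P)| .
\end{equation}
A \emph{morphism} $P\to P'$ is a weight preserving $F$-linear map that sends $T(P)$ into $T(P')$.
\end{definition}

A finitely generated submodule $P'\subset P$ is marked by $T\cap(P'\ot_RL)$, and $P/P'$ is marked by the image of $T$. With these markings, both $\chi$ and $\dim T$ are additive. Both are unchanged by a shift of the grading.

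An element $t\in P\ot_RL$ is a sum $\sum m_\ell\ot\ell$ over the basis of $L$; we call the $m_\ell$ its \emph{coefficients}. For homogeneous $t$, let $P(t)$ be the submodule they generate. It is the smallest submodule with $t\in P(t)\ot_RL$.

We will use the following description of $\pa T$. Let $E\to P$ be a projective cover, with kernel $N\subset EF_+$. The map $N\subset E\ot_RV\to P\ot_RV$ identifies $N/NF_+$ with $H_1(P)$. Lift $t\in T$ to $E\ot_RL$ and multiply out. The result is an element
\begin{equation}\label{lift}
[t]\in N\cap EL,\quad\text{whose class in $N/NF_+$ is $\pa t$.}
\end{equation}

\subsection{Atoms}
We call a marked module $P$ an \emph{atom} if $H_2(P)\ne0$ and $P=P(t)$ for every nonzero homogeneous $t\in H_2(P)$. The \emph{slope} of an atom is $\chi(P)/\dim T(P)$.

\begin{lemma}\label{atoms}
{\rm(i)} A nonzero morphism out of an atom is injective on $H_2$.

{\rm(ii)} Every atom $P$ has $\dim H_2(P)\le\dim L$ and $\chi(P)\le2\dim L\cdot\max\dd$.

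{\rm(iii)} Every marked module $P$ has a finite filtration whose successive quotients are atoms, except for a top quotient $Q$ with $H_2(Q)=0$. If $P$ is generated by the coefficients of elements of $H_2(P)$, then $Q=0$.
\end{lemma}

\begin{proof}
A morphism that kills a homogeneous $t\in H_2(P)$ kills $P(t)$. This proves (i).

Applying (i) to a one-dimensional quotient of $P$ gives $\dim H_2(P)\le\dim L$. Also $P=P(t)$ has at most $\dim L$ homogeneous generators. Now (ii) follows from \eqref{chi}.

For (iii), suppose that $H_2(P)\neq0$. Choose a nonzero homogeneous $t\in H_2(P)$ with $\dim H_2(P(t))$ minimal. If $t'\in H_2(P(t))$ is nonzero and homogeneous, then $H_2(P(t'))=H_2(P(t))$ by minimality. This space contains $t$, so $P(t')=P(t)$. Thus $P(t)$ is an atom, and we continue with $P/P(t)$, by induction on $\dim T$. Finally, $H_2(P)$ maps into $H_2(Q)=0$, so the coefficients of its elements vanish in $Q$.
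\end{proof}

The next statement is the key step.

\begin{proposition}\label{key}
If some atom has slope $\sigma_0>0$, then some block has index at least $\sigma_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{atoms}(ii), the slopes of atoms take only finitely many values $\ge\sigma_0$. Let $\sigma$ be the largest one. Among the atoms of slope $\sigma$, choose $M$ with $\dim H_2(M)$ maximal. The function $\theta=\chi-\sigma\dim T$ is additive, it is nonpositive on atoms, and $\theta(M)=0$.

Let $m_1,\dots,m_p$ be a homogeneous basis of $H_0(M)$, with dual basis $u_1,\dots,u_p$. Let $t_1,\dots,t_q$ be a homogeneous basis of $H_2(M)$. Write the image of $t_b$ in $H_0(M)\ot_RL$ as $\sum_am_a\ot\ell_{ab}$. Thus $\ell_{ab}=u_a(t_b)$ is a homogeneous element of $L$.

\smallskip
\noindent\emph{Step 1: the $\ell_{ab}$ are linearly independent.}
If they are not, there is a linear relation within one component $e_iL[r]e_j$. We write it as
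\[
\sum\nolimits_{b\in\mathcal B}u^b(t_b)=0,
\]
where $\mathcal B\ne\emptyset$, each $t_b$ with $b\in\mathcal B$ satisfies $t_b=t_be_j$, and $u^b$ is a nonzero functional on the component of $H_0(M)e_i$ of weight $\deg t_b-r$.

Let $M_b$ be the shift of $M$ in which $t_b$ has weight $0$. Put $P=\bigoplus_{b\in\mathcal B}M_b$ and $t=(t_b)\in H_2(P)$. The functionals $u^b$ define a nonzero map from $P$ to a one-dimensional module, and this map kills $t$. Hence $P(t)\ne P$.

Each of $P(t)$ and $P/P(t)$ is generated by coefficients of elements of its $H_2$. By Lemma~\ref{atoms}(iii), both are filtered by atoms. As $\theta(P)=0$, all these atoms have $\theta=0$. Let $M'$ be the top atom of $P/P(t)$. It has slope $\sigma$, and the projection $P\to M'$ has components $\phi_b:M_b\to M'$, not all zero, with
\[
\sum\nolimits_{b\in\mathcal B}\phi_b(t_b)=0 .
\]

Each nonzero $\phi_b$ is injective on $H_2$. It is therefore bijective on $H_2$, by the choice of $M$. Suppose that $\phi_b$ and $\phi_{b'}$ are both nonzero. Comparing the weights of $H_2$, we see that $M_b$ and $M_{b'}$ are the same shift of $M$. For a suitable scalar $c$, the morphism $\phi_{b'}-c\phi_b$ is not injective on $H_2$, so it vanishes.

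Thus $\phi_b=c_b\phi$ for one morphism $\phi\neq0$ and scalars $c_b$ that are not all zero. It follows that $\sum c_bt_b=0$, which is impossible.

\smallskip
\noindent\emph{Step 2: the block.}
Lift the $m_a$ to a projective cover $E=\bigoplus_ae_{i(a)}F\to M$, with kernel $N$. We view elements of $E$ as columns. Extend $t_1,\dots,t_q$ to a homogeneous basis $t_1,\dots,t_n$ of $T(M)$, and use homogeneous lifts in \eqref{lift}. Choose homogeneous $x_1,\dots,x_s\in N\subset EF_+$ representing a basis of $H_1(M)/\pa T$.

The elements $x_c$ and $[t_b]$, $b>q$, generate $N$. For $b\le q$ we have $[t_b]\in NF_+$. Hence there are homogeneous $y_{cb}\in F_+$ such that
\[
[t_b]\equiv\sum\nolimits_cx_cy_{cb}\pmod{ELF_+}.
\]
On the other hand, $[t_b]$ is congruent modulo $EF_+L$ to the column $(\ell_{ab})_a$. So the matrix $X$ with columns $x_c$ and the matrix $Y=(y_{cb})$ form a block. By \eqref{chi}, its index is $\chi(M)\ge\sigma\ge\sigma_0$.
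\end{proof}

\subsection{Proof of Theorem \ref{blocks}}
Let $\overline P=e_iF/\fr$ be a nonzero cyclic $A$-module, and let $n\ge0$. Let $P$ be the quotient of $e_iF$ by the right ideal generated by the elements of $\fr$ of weight $\le n$. Then $P$ agrees with $\overline P$ in weights $\le n$, and $H_1(P)$ lives in these weights. Mark $P$ by the whole part of $P\ot_RL$ of weight $\le n$. The spaces $H_0(P)$, $H_1(P)/\pa T$ and $H_2(P)$ are then the homology groups, in weights $\le n$, of the complex \eqref{cx} for $\overline P$. Let $Q$ be the top quotient of $P$ given by Lemma~\ref{atoms}(iii).

(i) Take $\overline P=e_iA$, with $i$ and $n$ chosen so that $H_2(P)\ne0$. This is possible by \S\ref{basic}. The number $\tau=\dim T(P)$ does not depend on $\dd$. Since $A\ot_RL\to A\ot_RV\to A\to R\to0$ is exact, we have
\[
\chi(P)=d_i+|H_2(P)|\ge d_i+\min\dd,\qquad\text{while}\qquad\chi(Q)\le|H_0(Q)|\le d_i .
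\]
So the atoms in the filtration of $P$ have total $\chi$ at least $\min\dd$ and total $\dim T$ at most $\tau$. One of them has slope at least $(\min\dd)/\tau$, and Proposition~\ref{key} applies.

(ii) Take $d=1$. By (i), we may assume that the datum is NCCI. Choose a nonzero homogeneous $a\in A$, of weight $k$, whose right annihilator $K$ is nonzero. Let $n-k$ be the lowest weight of $K$, and take $\overline P=A/aA$. Using \eqref{hA}, we find
\[
h(\overline P)\,\bp=1-t^k+t^kh(K)\,\bp\equiv1-t^k+\dim K[n-k]\cdot t^n\pmod{t^{n+1}}.
\]
Summing the coefficients gives $\chi(P)=\dim K[n-k]>0$.

We claim that $\chi(Q)\le0$. This is clear if $Q=0$. Otherwise $Q=F/\fr'$, where $\fr'\subset F_+$ contains a lift of $a$. If $\pa T(Q)$ were all of $H_1(Q)$, then by \eqref{lift} the right ideal $\fr'$ would be generated by elements of $FL\subset J$. This contradicts $a\ne0$. So $\chi(Q)\le1-1=0$.

Hence some atom has positive slope, and Proposition~\ref{key} applies again.\qed

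\section{Dimension of representation schemes}\label{secdim}

\subsection{Varieties of complexes}
Fix $\dd$. Let $S=\C[\VV_\dd]$, with coordinates $\xi_\nu$ and maximal graded ideal $\fm$. Put $Z=\Rep_\dd A$ and $B=\C[Z]=S/\fI$.

An element $f\in e_iFe_j$ evaluates to a $d_i\times d_j$ matrix over $S$, with entries $f^{\alpha\beta}$. The symbols $\ell^{\alpha\beta}$, for $\ell$ in the basis of $L$, form a basis of $\LL_\dd^*$, and the corresponding functions generate $\fI$.

A block evaluates to matrices $\sfX$ and $\sfY$ over $\fm$, of sizes $\sfp\times\sfs$ and $\sfs\times\sfq$. The entries of $\sfX\sfY$ lie in $\fI$ and are congruent to the $\ell_{ab}^{\alpha\beta}$ modulo $\fm\fI$.

\begin{proposition}\label{excess}
Given a block, let $n$ be a positive integer not exceeding $\sfp$, $\sfq$, or the index. Then $\eps(\dd)\ge\lfloor n^2/4\rfloor$.
\end{proposition}

\begin{proof}
The index lies between $n$ and $\sfp+\sfq$. So we can write it as $a+b$, with $\lfloor n/2\rfloor\le a\le\sfp$ and $\lceil n/2\rceil\le b\le\sfq$. Put $k=\sfp-a$; then $\sfs-k=\sfq-b$.

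Let $\mathcal Z$ be the set of pairs of complex matrices, of sizes $\sfp\times\sfs$ and $\sfs\times\sfq$, for which some $k$-dimensional subspace of $\C^\sfs$ contains the rows of the first matrix and is killed by the second. This is a closed irreducible cone on which the product vanishes. It is the birational image of a vector bundle of rank $\sfp k+(\sfs-k)\sfq$ over the Grassmannian. Its codimension is therefore
\[
\sfp(\sfs-k)+k\sfq-k(\sfs-k)=\sfp\sfq-ab .
\]
The map $(\sfX,\sfY)$ has a smooth target and sends the origin into $\mathcal Z$. So the preimage of $\mathcal Z$ has codimension at most $\sfp\sfq-ab$ at the origin of $\VV_\dd$.

The $\ell_{ab}$ are linearly independent. By Nakayama's lemma, $\fI$ is generated by the entries of $\sfX\sfY$ together with $\dim\LL_\dd-\sfp\sfq$ further elements of $\fm$. Hence $Z$ has codimension at most $\dim\LL_\dd-ab$.
\end{proof}

\subsection{Complete intersections}\label{ci}
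The excess produced by Proposition~\ref{excess} may be smaller than $\dim L\lo$. To contradict \eqref{dim}, we need a different argument.

The trace embeds $L\lo$ in $\LL^*_\dd$: it sends $\sum_i\ell_i$, where $\ell_i\in e_iLe_i$, to $\sum_{i,\alpha}\ell_i^{\alpha\alpha}$. These elements give the zero function on $\VV_\dd$. Assume \eqref{dim} for the rest of this subsection. Then a homogeneous basis of $\LL_\dd^*/L\lo$ is a regular sequence generating $\fI$, and $\fI/\fm\fI=\LL^*_\dd/L\lo$.

If $\min\dd\ge2$, every nonzero element of $L\lo$ involves a symbol $\ell^{22}$. Therefore, under \eqref{mild},
\begin{equation}\label{hook}
\text{the $\ell^{\alpha\beta}$ with $\alpha=1$ or $\beta=1$ are linearly independent in $\fI/\fm\fI$.}
\end{equation}

The following two lemmas are standard; the first goes back to \cite{Ta}.

\begin{lemma}\label{tate}
Let $g_1,\dots,g_n\in\fI$ be linearly independent modulo $\fm\fI$, and write $g_k=\sum_\nu g_{k\nu}\xi_\nu$. The $n\times n$ minors of $(g_{k\nu})$ are not all zero in $B$. Nor are they all divisible in $B$ by a nonzerodivisor $g\in B_+$.
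\end{lemma}

\begin{proof}
The Koszul resolution of $B$ shows that $\Tor^S(B,\C)$ is the exterior algebra on $\fI/\fm\fI$. The same algebra is the homology of the Koszul complex $B\ot\Lambda(\eta_\nu)$, with $\eta_\nu\mapsto\xi_\nu$. There the class of $g_k$ is represented by $\sum_\nu g_{k\nu}\eta_\nu$. The product $\omega$ of these $n$ cycles thus has a nonzero class, and its coordinates are the minors. If $\omega=g\omega'$, then $\omega'$ is a cycle. But $B_+$ annihilates Koszul homology, so $\omega$ would be a boundary.
\end{proof}

\begin{lemma}\label{minors}
Let $\sfX,\sfY$ be matrices over a commutative $\C$-algebra, with inner size $\sfs$ and $\sfX\sfY=0$. If $a+b>\sfs$, then the product of any $a\times a$ minor of $\sfX$ and any $b\times b$ minor of $\sfY$ is zero.
\end{lemma}

\begin{proof}
Let $W=\C^\sfs$. The exterior product of $a$ rows of $\sfX$ and $b$ columns of $\sfY$ is an element of $\Lambda^{a+b}(W\oplus W^*)$, with coefficients in the given algebra. Its coordinates are, up to sign, the products in question. Since $\sfX\sfY=0$, it is killed by contraction with the canonical symplectic form. By the Lefschetz decomposition, this contraction is injective in degrees greater than $\sfs$.
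\end{proof}

\begin{proposition}\label{index1}
If \eqref{dim} and \eqref{mild} hold, then every block has index at most $1$.
\end{proposition}

\begin{proof}
Take the $\sfp$ entries of the first column of $\sfX\sfY$, and the remaining $\sfq-1$ entries of its first row. By \eqref{hook}, they are linearly independent modulo $\fm\fI$.

Write the entries of the first column as combinations of the $\xi_\nu$ by expanding the factor $\sfY$. Do the same for the other $\sfq-1$ entries by expanding the factor $\sfX$. In the resulting matrix $(g_{k\nu})$, the first $\sfp$ rows form a product with left factor $\sfX$. The last $\sfq-1$ rows form a product whose left factor is the transpose of a submatrix of $\sfY$.

By the Laplace and Cauchy--Binet formulas, each maximal minor of $(g_{k\nu})$ is a combination of products of a $\sfp\times\sfp$ minor of $\sfX$ and a $(\sfq-1)\times(\sfq-1)$ minor of $\sfY$. Some such product is nonzero in $B$, by Lemma~\ref{tate}. Since $\sfX\sfY=0$ over $B$, Lemma~\ref{minors} gives $\sfp+\sfq-1\le\sfs$.
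\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}
Suppose that the datum is not NCCI, or that $|I|=1$ and $A$ is not a domain. By Theorem~\ref{blocks}, for each $\dd$ there is a block of positive index, hence of index at least $\gcd\dd$. This contradicts (i), by Proposition~\ref{index1}. It also contradicts (ii), by Proposition~\ref{excess} with $n=\gcd\dd$.

If the datum is not NCCI, we may instead take $n=\lceil(\min\dd)/\tau\rceil$ in Proposition~\ref{excess}. This contradicts (iv).

It remains to treat (iii). Let $\Phi$ be the matrix with rows $(\ell,\alpha)$, columns $(v,\gamma)$, and entries $\ell_v^{\alpha\gamma}$. Its value at a point $\rho\in Z$ is the matrix of $\pa$ for the corresponding ungraded module $\C^\dd$ of row vectors. We have
\begin{equation}\label{Phi}
\ell^{\alpha\beta}=\sum\nolimits_{v,\gamma}\ell_v^{\alpha\gamma}\,v^{\gamma\beta}.
\end{equation}
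Taking $\beta=1$ and using \eqref{hook}, we see that Lemma~\ref{tate} applies to $\Phi$. As $Z$ is reduced, $\Phi(\rho)$ has full row rank for some $\rho\in Z$.

Make $M=\C^\dd[t]$ a graded $A$-module by letting $v$ act as $\rho(v)t^{\deg v}$. On $M\ot_RL$, the map $\pa$ is a map of free $\C[t]$-modules that specializes to $\Phi(\rho)$ at $t=1$. So it is injective, and Lemma~\ref{onemod} completes the proof.\qed

\section{Hochschild homology}\label{sechoch}

Throughout this section we assume the hypotheses of Theorem~\ref{hoch}. In both cases \eqref{mild} holds and $B$ is a normal graded domain. The datum is NCCI, by Theorem~\ref{main}(iii).

\subsection{Reduction to dimension one}
For an $A$-bimodule $E$, the map $\Theta$ in \eqref{anick} induces
\[
\Theta_E:E\ot_{R^e}L\too E\ot_{R^e}V,\qquad a\ot\ell\mapsto\sum\ell''a\ell'\ot v .
\]
Since the datum is NCCI, $HH_2(A)=\Ker\Theta_A$.

Let $\wt A$ be the connected graded algebra with noncommuting generators $v^{\alpha\beta}$ and relations $\ell^{\alpha\beta}$, cf.\ \cite{Be}. It comes from the datum $(\VV^*_\dd,\LL^*_\dd)$, and its abelianization is $B$. Each $a\in e_iAe_j$ has matrix entries $a^{\alpha\beta}\in\wt A$.

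These entries determine $a$. Indeed, choose a faithful $A$-module $M$ such that every $Me_i$ has countably infinite dimension, and identify $Me_i$ with $W^{d_i}$ for a fixed vector space $W$. Then $\wt A$ acts on $W$, and $a$ acts on $M$ by the matrix $(a^{\alpha\beta})$.

It follows that the assignment
\begin{equation}\label{embed}
a\ot\ell\mapsto\sum\nolimits_{\alpha,\beta}a^{\beta\alpha}\ot\ell^{\alpha\beta}
\end{equation}
embeds $A\ot_{R^e}L$ in $\wt A\ot\LL_\dd^*$. Together with the same formula for $V$, it intertwines $\Theta_A$ with the corresponding map $\Theta_{\wt A}$ for $\wt A$.

Let $\wt\Theta$ be the matrix over $B\ot B=\C[Z\times Z]$ obtained from the first map of Anick's complex of $\wt A$. Its rows are indexed by the $\ell^{\alpha\beta}$, and its columns by the $v^{\gamma\delta}$. On the diagonal, $\wt\Theta$ is the Jacobian matrix of the functions $\ell^{\alpha\beta}$. Its restriction $\wt\Phi$ to $Z\times\{0\}$ is the matrix of $\pa$ for the $\wt A$-module $B$.

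The matrix $\Phi$ of \S\ref{pfmain} is a direct sum of matrices $\Phi_j$, where $\Phi_j$ comes from the relations in $Le_j$. By \eqref{Phi}, we have $\wt\Phi=\bigoplus_j\Phi_j^{\oplus d_j}$. Lemma~\ref{tate} shows that $\Phi$, and hence $\wt\Phi$, has full row rank over $B$. By symmetry, so does the restriction of $\wt\Theta$ to $\{0\}\times Z$.

\subsection{The degeneracy locus}

\begin{lemma}\label{codim2}
The matrix $\wt\Theta$ has full row rank outside a subset of codimension at least $2$ in $Z\times Z$.
\end{lemma}

\begin{proof}
Suppose that the degeneracy locus contains a prime divisor $\Gamma$. Then $\Gamma$ is a cone, and it contains neither $Z\times\{0\}$ nor $\{0\}\times Z$. We first show that $\Gamma$ is principal.

On the spectrum of a normal connected graded domain over a field, each divisor class is represented by a graded ideal \cite[\S10]{Fo}. By Nakayama's lemma, a class is therefore trivial if it is trivial at the vertex, or if it becomes trivial after extending the ground field.

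Let $K=\C(Z)$. The restriction of $\Gamma$ to $\Spec K\times Z$ misses the vertex, so it is principal. Thus $\Gamma$ is linearly equivalent to $D\times Z$ for a divisor $D$ on $Z$. In the same way, $\Gamma$ is principal on $Z\times\Spec K$. So $D$ is principal over $K$, hence over $\C$.

The ideal of $\Gamma$ is therefore generated by a homogeneous function $G$ of positive weight. The element $g=G(-,0)\in B_+$ divides all maximal minors of $\wt\Phi$; in particular, $g\ne0$.

In case (i) of the theorem, all the $\ell^{\alpha\beta}$ are independent in $\fI/\fm\fI$. By \eqref{Phi}, Lemma~\ref{tate} applies to $\wt\Phi$, and we have a contradiction.

In case (ii), let $g_0\in B_+$ be a prime factor of $g$. Over the domain $B/(g_0)$, the matrix $\wt\Phi$ does not have full row rank, so neither does $\Phi$. Thus $g_0$ divides all maximal minors of $\Phi$, again contrary to Lemma~\ref{tate}.
\end{proof}

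Composing \eqref{embed} with $\wt A\to B$, we associate to each $z\in HH_2(A)$ a polynomial map $Z\to\LL^*_\dd$, written $\rho\mapsto z(\rho)$.

\begin{proposition}\label{detect}
If $z(\rho)=0$ for all $\rho\in Z$, then $z=0$.
\end{proposition}

\begin{proof}
Let $\fa=\Ker(\wt A\to B)$. It suffices to show that $\Theta_\fa$ is injective. Since $\bigcap_k\fa^k=0$, it is enough to show that $\Theta_E$ is injective for each $E=\fa^k/\fa^{k+1}$, $k\ge1$.

Apply Lemma~\ref{onemod} and its left-handed version to the $\wt A$-module $B$. We find that $\fa$ is a free $\wt A$-module on either side. Consequently $N=\fa/\fa^2$ is a free $B$-module on either side, and
\[
\fa^k/\fa^{k+1}\cong N^{\ot k}:=N\ot_B\cdots\ot_BN .
\]

The conormal sequence \cite[Corollary 2.11]{CQ} embeds $N$ in
\[
B\ot_{\wt A}\Omega^1\wt A\ot_{\wt A}B=\Coker\wt\Theta .
\]
By Lemma~\ref{codim2}, this $B\ot B$-module has projective dimension at most $1$ and is locally free in codimension $1$. The ring $B\ot B$ is normal, so the Auslander--Buchsbaum formula shows that the module is torsion free. Being finitely generated, it embeds in a free module. Thus $N\subset(B\ot B)^m$ for some $m$.

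As $N^{\ot(k-1)}$ is flat on the left, we obtain an embedding
\[
N^{\ot k}\subset(B\ot B)^m\ot_BN^{\ot(k-1)}=\big(B\ot N^{\ot(k-1)}\big)^m .
\]
The last term is a free $B$-bimodule, because $N^{\ot(k-1)}$ is free on the right. For a free bimodule $E$, the map $\Theta_E$ is given by the matrix $\wt\Theta$ with the two factors of $B\ot B$ interchanged, so it is injective. The same then holds for any sub-bimodule.
\end{proof}

\subsection{Proof of Theorem \ref{hoch}}
We use two results of \cite{EG} on an NCCI datum. Let $K^{\rm cyc}_\bullet A$ be the supercommutator quotient of the noncommutative Koszul complex $T_R(V\oplus L)$. First, Connes' operator gives an isomorphism $H_1(K^{\rm cyc}_\bullet A)\cong HH_2(A)$ \cite[Lemma 3.6.1 and Proposition 3.7.1]{EG}. Second, if the natural injection $L\lo\to H_1(K^{\rm cyc}_\bullet A)$ is onto, then $A$ is an asymptotic RCI and \eqref{HH} holds \cite[Theorem 3.7.7]{EG}. So it remains to prove that $HH_2(A)=L\lo$.

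(i) For $z\in HH_2(A)$, the vector $z(\rho)$ lies in the left kernel of the Jacobian matrix at $\rho$. This matrix has full row rank at smooth points of $Z$, because $L\lo=0$ and $Z$ has the expected dimension. Hence $z(\rho)=0$ on a dense set, and $z=0$ by Proposition~\ref{detect}.

(ii) On the free resolution $T_R(V\oplus L)$, Connes' operator is the de Rham differential. Hence each $z\in HH_2(A)$ has the form $\sum_k\bar a_k\ot\ell_k$, where the $\bar a_k$ are the images of elements $a_k\in F$ with $\sum_ka_k\ell_k\in[F,F]$.

Taking the trace in dimension $\dd'$ gives $\sum a_k^{\beta\alpha}\ell_k^{\alpha\beta}=0$ in $\C[\VV_{\dd'}]$. A homogeneous basis of $\LL^*_{\dd'}/L\lo$ is a regular sequence, and the coefficients of any syzygy of a regular sequence lie in the ideal it generates. Therefore
\[
z(\rho')\in L\lo\subset\LL^*_{\dd'}\qquad\text{for all }\rho'\in\Rep_{\dd'}A .
\]
For $\rho'=0$ this says that the constant term of $z$ lies in $L\lo$. After subtracting it, we may assume that all $\bar a_k\in A_+$.

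Now take $\rho'=\rho\oplus0$, with $\rho\in Z$. Then $z(\rho')$ involves no symbol $\ell^{\alpha\alpha}$ with $\ell\in e_iLe_i$ and $\alpha=d_i'$. Every nonzero element of $L\lo$ involves such a symbol. Hence $z(\rho')=0$, and so $z(\rho)=0$. Proposition~\ref{detect} gives $z=0$.\qed

\section{Examples and counterexamples}\label{secex}

In this section $|I|=1$.

\subsection{Diagonal quadrics}\label{quadrics}
Let $n\ge3$, and let $\lambda_1,\dots,\lambda_n$ be distinct nonzero complex numbers. Consider the algebra $A$ with generators $x_1,\dots,x_n$ of weight $1$ and relations
\[
\sum\nolimits_j\lambda_j^k\,x_j^2=0,\qquad k=0,\dots,n-3 .
\]
Here $L\lo=0$. By the Vandermonde determinant, a nonzero commuting solution has at least $n-1$ nonzero coordinates, and the Jacobian matrix has rank $n-2$ there. So $\Rep_1A$ is a two-dimensional complete intersection with an isolated singularity, hence normal. Theorem~\ref{hoch}(i) gives $HH_2(A)=0$ and
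\[
h\big(\Sym(A_+/[A,A])\big)=\prod_{r\ge1}\frac1{1-nt^r+(n-2)t^{2r}} .
\]
For $n\ge8$ this algebra is not RCI. Indeed, the representations in which all products $x_ix_j$ vanish form a family of dimension $(n+1)\lfloor d^2/4\rfloor$. For $d\ge4$ this exceeds the expected dimension $2d^2$.

\subsection{Sharpness}\label{counter}

\begin{example}
The algebra $\C[x]/(x^2)$ is not NCCI, and it has $\eps(d)=\lfloor d^2/2\rfloor$. In particular, \eqref{dim} holds for $d=1$. So $d=1$ must be excluded in Theorem~\ref{main}(i), and reducedness is needed in (iii). The example also shows that the bound in (ii) cannot be raised above $\lfloor d^2/2\rfloor$.
\end{example}

\begin{example}
Let $A=\C\langle x,y\rangle/(xy)$. Then $\Rep_dA$ is the union of the cones $\mathcal Z$ from the proof of Proposition~\ref{excess}, with $\sfp=\sfs=\sfq=d$ and $0\le k\le d$. So $\eps(d)=\lfloor d^2/4\rfloor$. As $A$ is not a domain, the bound in Theorem~\ref{main}(ii) is optimal for that conclusion, for every $d$.
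\end{example}

\begin{example}
Let $A$ have the single relation $\ell=xy-qyx$, where $q$ is a root of unity of order $n\ge2$. Then $L\lo=0$, and \eqref{dim} holds for all $d<n$. Indeed, the proof of \cite[Proposition 5.3.1]{EG} applies once we know that $y$ is nilpotent whenever $x$ is invertible. This holds for $d<n$, because the spectrum of $y$ is then stable under multiplication by $q$.

On the other hand, $x^{n-1}y^{n-1}\ot\ell$ is a nonzero element of $\Ker\Theta_A=HH_2(A)$. So no finite list of dimension equalities implies \eqref{HH}.
\end{example}

\begin{example}
Let $\ell=x^2+y^3$, with $x$ and $y$ of weights $3$ and $2$. Then $L\lo=0$ and $\Rep_1A$ is a cuspidal curve. The element $a=xy-yx$ is nonzero in $A$, and it satisfies
\[
xa+ax=[x^2,y]=0,\qquad y^2a+yay+ay^2=[x,y^3]=0 .
\]
Thus $a\ot\ell$ is a nonzero element of $HH_2(A)$. So ``normal'' cannot be replaced by ``reduced and irreducible'' in Theorem~\ref{hoch}(i).

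Finally, for $A=\C[x,y]$ the scheme $\Rep_1A$ is smooth of the expected dimension, while $HH_2(A)$ is infinite dimensional. So the assumption $L\lo=0$ cannot be dropped from that statement either.
\end{example}

\end{document}
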